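\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SXF}{\mathcal{S}\mathrm{XF}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tp}{tp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Gonality and virtually large fields}
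\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fields over which the points of low degree on an infinite family of curves are forbidden. When the gonalities grow faster than the forbidden degrees, a mild normalization ensures that this class of fields has a model companion.

Applied to modular curves, this gives a decidable, model-complete field $K$ of characteristic zero that satisfies Merel's uniform boundedness theorem. An algebraic extension of $K$ is large if and only if it is infinite. Thus $K$ is weakly large but not virtually large, which answers a question of Bary-Soroker and Fehm.
\end{abstract}

\maketitle

\section{Introduction}

Following Pop \cite{Pop}, a field is \emph{large} (or \emph{ample}) if every smooth curve over it with one rational point has infinitely many. Largeness passes to algebraic extensions, and this suggests two weaker notions. A field $K$ is
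\begin{itemize}
\item \emph{virtually large} if some finite extension of $K$ is large;
\item \emph{weakly large} if every curve over $K$ has infinitely many points in some finite extension of $K$, which may depend on the curve.
\end{itemize}
Bary-Soroker and Fehm asked whether the three notions agree \cite[Section 5, Question 4]{BSF}. Srinivasan \cite{Sri} answered one half of their question by constructing a virtually large field that is not large. To our knowledge the other half has remained open.

\begin{question}\label{q_weak}
Is every weakly large field virtually large?
\end{question}

Largeness also matters in model theory. The classical infinite fields with a decidable or model-complete theory are all large, and Junker and Koenigsmann \cite{JK} asked whether model completeness forces this. Johnson and Ye showed that it does not.

\begin{theorem}[\cite{JY}]
Let $C$ be a curve of genus at least two over $\QQ$, not necessarily projective, with $C(\QQ)=\varnothing$. The theory of characteristic-zero fields without points on $C$ has a model companion $C\mathrm{XF}$. For suitable $C$ it has decidable models that are not large.
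\end{theorem}

Szachniewicz and Ye \cite{SY} extended the construction to higher dimension and isolated the geometry behind it. If $V$ is hyperbolic, the maps to $V$ from the members of a family of varieties form a \emph{bounded} family, and this gives the model companion. If $V$ is also \emph{indecomposable}, meaning that a map from a product to $V$ factors through one factor, then fields avoiding $V$ can be amalgamated, and this gives the model theory.

These examples are only barely non-large. For a curve, and more generally for indecomposable $V$, every proper finite extension of a model is pseudo-algebraically closed (PAC), and hence large \cite{JY,SY}. Accordingly, Kaplan, Matthews and Walsberg \cite{KMW} observe that all the known logically tame infinite fields are virtually large. So the following form of the question of Junker and Koenigsmann survives.

\begin{question}\label{q_tame}
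Is every infinite model-complete field virtually large? Is every infinite decidable field virtually large?
\end{question}

We answer Questions \ref{q_weak} and \ref{q_tame} negatively with a single field. Write $\gon(D)$ for the geometric gonality of a curve $D$.

\begin{main-theorem}[Theorem \ref{thm_main}]
There is a field $K$ of characteristic zero with the following properties.
\begin{enumerate}
\item The theory of $K$ in the language of rings is model complete and decidable.
\item If an elliptic curve over an extension of $K$ of degree $n$ has a rational point of prime power order $q$, then $q<10^{6n}$.
\item No finite extension of $K$ is large.
\item If $L/K$ is finite and $D$ is a curve over $L$ with $\gon(D)\le 2[L:K]$, then $D(L)$ is infinite. Every infinite algebraic extension of $K$ is PAC.
\end{enumerate}
\end{main-theorem}

\begin{corollary}[Corollary \ref{cor_weak}]
There is a decidable, model-complete field that is weakly large and not virtually large.
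\end{corollary}

Property (2) is the analogue for $K$ of Merel's theorem on number fields \cite{Mer}, and it implies (3). To obtain it, we forbid the points of degree at most $n_i$ on a curve $C_i$, for infinitely many $i$ at once. We call such data an \emph{exclusion system} (Definition \ref{def_system}). The main requirements are that the ratios $\gon(C_i)/n_i$ exceed $2$ and tend to infinity. The resulting fields are tame in much the same way as the models of $C\mathrm{XF}$.

\begin{proposition}[Theorem \ref{thm_companion}, Proposition \ref{prop_properties}]
Every exclusion system has a model companion. Its models are algebraically bounded, Hilbertian and $\mathrm{NSOP}_4$, and the countable ones have free absolute Galois group.
\end{proposition}

The strategy of proving boundedness and then indecomposability is that of \cite{SY}, but the results there do not suffice. We must exclude infinitely many varieties. These varieties are open subsets of symmetric powers of curves, and symmetric powers are decomposable. Moreover, decidability requires computable bounds.

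One observation deals with the last two points, and a gonality count deals with the first. Let $x$ be a point of degree at most $n$ on $C$ over a function field. The traces of the forms $x^*\omega$ are regular $1$-forms. If $\gon(C)>2n$, their values on a single derivation determine $x$ up to conjugacy. Boundedness now follows because regular $1$-forms have bounded degree, and indecomposability follows from the K\"unneth formula.

Several ingredients are borrowed. Controlling maps to a curve through their effect on differentials is the classical approach to the de Franchis--Severi theorem; see \cite{Kani}. The threshold $\gon(C)>2n$ is familiar from work of Abramovich--Harris \cite{AH} and Frey \cite{Frey} on points of low degree. Weil restriction is used to create points over finite extensions in \cite{Sri} and \cite{JY}. Once amalgamation is available, the model-theoretic arguments are adapted from \cite{JY}.

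The plan is as follows. Section \ref{sec_ec} defines exclusion systems and describes their existentially closed models. Sections \ref{sec_secant} and \ref{sec_trace} collect facts on secant cones and on traces. Section \ref{sec_rigid} proves the rigidity statements, and Section \ref{sec_companion} constructs the model companion. Section \ref{sec_modular} proves the Main Theorem, and Section \ref{sec_remarks} contains a variant and some questions.

\section{Existential closedness and exclusion systems}\label{sec_ec}

In this section we introduce the classes of fields to be studied. All fields have characteristic zero, and the language is that of rings, with no added constants. From now on a \emph{curve} is smooth, projective and geometrically integral. Its gonality is the least degree of a non-constant map to $\PP^1$ over the algebraic closure.

The \emph{degree} over $F$ of a point $x\in C(\overline F)$ is $[F(x):F]$. An extension $F'/F$ is regular exactly when $F$ is algebraically closed in $F'$. In that case a point algebraic over $F$ has the same degree over $F$ and over $F'$.

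\begin{definition}\label{def_system}
An \emph{exclusion system} is a non-empty family $\cS=(C_i,U_i,n_i)_{i\in I}$, where $C_i$ is a curve over $\QQ$, $U_i\subset C_i$ is a dense open subset and $n_i\ge1$ is an integer. Putting $r_i=\gon(C_i)/n_i$, we require that:
\begin{enumerate}
\item[(a)] $U_i$ has no point of degree at most $n_i$ over $\QQ$;
\item[(b)] $r_i>2$ for all $i$, and for each $\delta$ there are only finitely many $i$ with $r_i\le\delta$;
\item[(c)] the minimum $\rho$ of the $r_i$ is attained at an index $i_0$ with $n_{i_0}=1$.
\end{enumerate}
The system is \emph{effective} if $I$ is a computable set of integers, one can compute $n_i$ and equations for $U_i$ in a canonical embedding of $C_i$ from $i$, and one can compute from $\delta$ a finite subset of $I$ containing all $i$ with $r_i\le\delta$.
\end{definition}

Fix an exclusion system $\cS$.

\begin{definition}
A point of $U_i(\overline F)$ is \emph{forbidden over $F$} if its degree over $F$ is at most $n_i$. We let $T_\cS$ be the theory of fields over which there is no forbidden point.
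\end{definition}

Explicit axioms will be given in Lemma \ref{lem_secant}. The class of models is closed under subfields and unions of chains, and it contains $\QQ$ by (a). Consider the following conditions on a model $K$.
\begin{itemize}
\item[$(\mathrm I_\cS)$] No proper finite extension of $K$ is a model of $T_\cS$.
\item[$(\mathrm{II}_\cS)$] If $X$ is a geometrically integral variety over $K$ and $K(X)\models T_\cS$, then $X(K)$ is Zariski dense in $X$.
\end{itemize}

\begin{lemma}\label{lem_ec}
A model $K$ of $T_\cS$ is existentially closed if and only if it satisfies $(\mathrm I_\cS)$ and $(\mathrm{II}_\cS)$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 2]{SY}. A field is never existentially closed in a proper finite extension. It is existentially closed in $K(X)$ if and only if $X(K)$ is dense. So both conditions are necessary.

Conversely, let $F\models T_\cS$ be a finitely generated extension of $K$. By $(\mathrm I_\cS)$ it is regular, so $F=K(X)$ with $X$ geometrically integral. By $(\mathrm{II}_\cS)$, $K$ is existentially closed in $F$. Since subfields of models are models, this suffices.
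\end{proof}

\begin{lemma}\label{lem_regular}
Every model $F$ of $T_\cS$ has a regular extension that is a model of $T_\cS$ and satisfies $(\mathrm{II}_\cS)$.
\end{lemma}

\begin{proof}
List the geometrically integral varieties over $F$ as $(X_\alpha)$. Build a continuous chain starting from $F_0=F$, where $F_{\alpha+1}=F_\alpha(X_\alpha)$ if this is a model of $T_\cS$, and $F_{\alpha+1}=F_\alpha$ otherwise. Repeat the construction over the union, $\omega$ times in all. The resulting field $K$ is a model of $T_\cS$ and is regular over $F$.

Let $X$ be geometrically integral over $K$ with $K(X)\models T_\cS$, and let $X'\subset X$ be open and non-empty. Then $X'$ is defined at some stage and appears in a later list. The function field considered at that step embeds in $K(X)$, so it was adjoined. Hence $X'(K)\ne\varnothing$.
\end{proof}

\section{Gonality and secant cones}\label{sec_secant}

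In this section we encode points of low degree by vectors. Gonality is unchanged by an extension of algebraically closed fields, and a curve dominated by $Y$ has gonality at most $\gon(Y)$ \cite[Appendix A]{Poo}. We use these facts in the following form.

\begin{lemma}\label{lem_gon}
Let $C$ be a curve over $\QQ$, let $\kappa$ be algebraically closed, and let $E$ be a finite extension of $\kappa(t)$. If $C(E)\neq C(\kappa)$, then $\gon(C)\le[E:\kappa(t)]$.
\end{lemma}

Until Proposition \ref{prop_indec}, fix a curve $C$ over $\QQ$, a dense open subset $U\subset C$, and $n\ge 1$ with
\[ \gon(C)>2n. \]
Choose a basis $\omega_1,\dots,\omega_g$ of $H^0(C,\Omega^1)$. Since $C$ is not hyperelliptic, this basis embeds $C$ in $\PP^{g-1}$. For a geometric point $x$ of $C$, let $\ell_x$ be the corresponding line in affine $g$-space.

\begin{definition}
The \emph{secant cone} $\Sigma=\Sigma(U,n)$ consists of the vectors
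\[ v=v_1+\dots+v_m,\qquad 1\le m\le n,\qquad v_l\in\ell_{x_l}\setminus\{0\}, \]
where $x_1,\dots,x_m$ are distinct geometric points of $U$. We call $\{x_1,\dots,x_m\}$ the \emph{support} of $v$.
\end{definition}

The set $\Sigma$ is stable under multiplication by non-zero scalars. By quantifier elimination for algebraically closed fields, it is defined by a quantifier-free formula over $\ZZ$, which can be computed from $n$ and equations for $U$. We write $\Sigma(F)$ for the set of its points with coordinates in $F$.

\begin{lemma}\label{lem_secant}
\begin{enumerate}
\item The zero vector is not in $\Sigma$, and the support of $v\in\Sigma$ is determined by $v$.
\item If $v\in\Sigma(F)$, then each point in its support is algebraic of degree at most $n$ over $F$.
\item $U$ has a point of degree at most $n$ over $F$ if and only if $\Sigma(F)\neq\varnothing$.
\end{enumerate}
In particular, $T_\cS$ is axiomatized, relative to the theory of fields of characteristic zero, by the universal sentences saying that the sets $\Sigma_i=\Sigma(U_i,n_i)$ are empty.
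\end{lemma}

\begin{proof}
Let $Z$ be a sum of $m\le2n$ distinct geometric points. Since $m<\gon(C)$, we have $h^0(Z)=1$. Riemann--Roch gives $h^0(K_C-Z)=g-m$, so the corresponding $m$ lines are linearly independent. Two expressions for $v$ involve at most $2n$ points in total, and (1) follows.

If $v\in\Sigma(F)$, then by (1) its support is permuted by all automorphisms over $F$ of an ambient algebraically closed field. This proves (2) and one direction of (3). For the other direction, let $x\in U(\overline F)$ have degree at most $n$. The trace to $F$ of a non-zero $F(x)$-rational vector on $\ell_x$ belongs to $\Sigma(F)$.
\end{proof}

\section{Traces of differential forms}\label{sec_trace}

In this section we attach a particular vector of $\Sigma$ to a point of low degree over a function field. Let $E/k$ be finitely generated and let $E'/E$ be finite. As $\Omega_{E'/k}=E'\otimes_E\Omega_{E/k}$, the field trace induces a map $\Tr\colon\Omega_{E'/k}\to\Omega_{E/k}$. A $k$-derivation $\partial$ of $E$ extends uniquely to $\overline E$, and $(\Tr\eta)(\partial)=\Tr(\eta(\partial))$. The next lemma is classical.

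\begin{lemma}\label{lem_trace}
Let $\cO\subset E$ be the local ring of a prime divisor on a smooth model of $E/k$, and let $\cO'$ be its integral closure in $E'$. Then $\Tr(\Omega_{\cO'/k})\subset\Omega_{\cO/k}$.
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $\cO$, and let $u_1,u_2,\dots$ lift a transcendence basis of the residue field over $k$. Then $d\pi$ and the $du_j$ form a basis of $\Omega_{\cO/k}$. For $\eta\in\Omega_{\cO'/k}$, write $\Tr\eta=a\,d\pi+\sum b_j\,du_j$ with $a,b_j\in E$.

Choose a place above $\cO$ of the Galois closure of $E'/E$, with uniformizer $\varpi$ and ramification index $e$. The form $\Tr\eta$ is a sum of conjugates of $\eta$, so it is regular at this place. In the basis $d\varpi,du_j$, the coefficient of $d\varpi$ in $d\pi$ is a unit times $\varpi^{e-1}$. Hence $e\operatorname{ord}_\pi(a)+e-1\ge0$, which gives $a\in\cO$. Then $\sum b_j\,du_j$ is regular at the chosen place as well, so all $b_j$ lie in $\cO$.
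\end{proof}

Let $x\in U(\overline E)$ be a point that is not algebraic over $k$. We say that $\partial$ \emph{moves} $x$ if it is non-zero on the field $\QQ(x)$. Some $k$-derivation moves $x$, because the common kernel in $\overline E$ of all the $k$-derivations is $\overline k$. Put
\[ \eta_j=\Tr_{E(x)/E}(x^*\omega_j)\in\Omega_{E/k},\qquad v(x,\partial)=(\eta_1(\partial),\dots,\eta_g(\partial))\in E^g. \]

\begin{lemma}\label{lem_vector}
Suppose that $x$ has degree at most $n$ over $E$.
\begin{enumerate}
\item The forms $\eta_j$ are regular on every smooth model of $E/k$.
\item If $\partial$ moves $x$, then $v(x,\partial)\in\Sigma(E)$, and its support is the set of conjugates of $x$ over $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cO$ as in Lemma \ref{lem_trace}, with $E'=E(x)$. Since $C$ is proper, $x$ extends to a morphism $\Spec\cO'\to C$. So $x^*\omega_j\in\Omega_{\cO'/k}$. By that lemma $\eta_j$ is regular along every prime divisor, which proves (1).

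For (2), choose a non-constant $z\in\QQ(C)$ and write $\omega_j=f_j\,dz$. If $x_1,\dots,x_m$ are the conjugates of $x$, then
\[ v(x,\partial)=\sum_{l=1}^m\partial(z(x_l))\cdot(f_1(x_l),\dots,f_g(x_l)). \]
The $l$-th vector on the right spans $\ell_{x_l}$. Its coefficient is a conjugate of $\partial(z(x))$, which is non-zero because $\QQ(x)$ is algebraic over $\QQ(z(x))$.
\end{proof}

\section{Rigidity of points of low degree}\label{sec_rigid}

In this section we prove the counterparts, for points of degree at most $n$, of the boundedness and indecomposability properties of \cite{SY}. We then apply them to Weil restrictions.

Call $f\in K[t_1,\dots,t_d,y]$ \emph{standard of degree $\delta$} if it is absolutely irreducible, has total degree $\delta$, and is monic of degree $\delta$ in $y$. Put $E_f=K(t)[y]/(f)$, where $t=(t_1,\dots,t_d)$. By the primitive element theorem and a linear change of coordinates, every geometrically integral variety of dimension $d\ge1$ over $K$ has a function field of this form.

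\begin{proposition}\label{prop_bounded}
Let $f$ be standard of degree $\delta$ over $K$. Suppose that $x\in U(\overline{E_f})$ has degree at most $n$ over $E_f$ and is not algebraic over $K$. Then:
\begin{enumerate}
\item $\gon(C)\le\delta n$;
\item there are $P_1,\dots,P_g\in K[t,y]$, of total degree at most $\delta$, whose images in $E_f$ form a vector in $\Sigma(E_f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=E_f$, and choose $s$ such that $\partial=\partial/\partial t_s$ moves $x$.

(1) Let $\kappa\subset\overline E$ be the algebraic closure of $K(t_l:l\ne s)$. As $\partial$ vanishes on $\kappa$, we have $x\notin C(\kappa)$. The field $\kappa(t_s,y,x)$ has degree at most $\delta n$ over $\kappa(t_s)$, so Lemma \ref{lem_gon} applies.

(2) Let $v(x,\partial)=(v_1,\dots,v_g)$. For $0\le a<\delta$ consider the rational form
\[ \theta_{j,a}=\Tr_{E(x)/K(t)}(y^a\,x^*\omega_j) \]
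on $\PP^d_K$. Since $y$ is integral over $K[t]$, Lemma \ref{lem_trace} shows that $\theta_{j,a}$ is regular on affine space. Since $f$ is monic of total degree $\delta$, the element $y/t_1$ is integral over the local ring of the hyperplane at infinity $H$. So $t_1^{-a}\theta_{j,a}$ is regular along $H$, by the same lemma.

The vector field $\partial$ is regular on $\PP^d$. Therefore
\[ \theta_{j,a}(\partial)=\Tr_{E/K(t)}(y^av_j) \]
is a polynomial in $t$ of degree at most $a$.

Write $f(t,Y)=(Y-y)\sum_{a<\delta}b_aY^a$ in $E[Y]$. Each $b_a$ is a polynomial in $t,y$ of total degree at most $\delta-1-a$. By Euler's formula, the elements $b_a/f_y$ form the basis dual to $1,y,\dots,y^{\delta-1}$ under the trace pairing, where $f_y=\partial f/\partial y$. Hence
\[ f_y\,v_j=\sum_{a<\delta}\Tr_{E/K(t)}(y^av_j)\,b_a \]
is given by a polynomial $P_j$ of total degree at most $\delta$. Finally, $f_y\cdot v(x,\partial)\in\Sigma(E)$ by Lemma \ref{lem_vector}, because $\Sigma$ is a cone and $f_y\ne0$ in $E$.
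\end{proof}

\begin{proposition}\label{prop_indec}
Let $F_1,F_2$ be regular extensions of $k$, and let $F=\Frac(F_1\otimes_kF_2)$. If $x\in U(\overline F)$ has degree at most $n$ over $F$, then $x$ is algebraic over $F_1$ or over $F_2$. Its degree over that field equals its degree over $F$.
\end{proposition}

\begin{proof}
The last assertion holds because $F$ is regular over both $F_1$ and $F_2$. For the first, we may assume that $F_1$ and $F_2$ are finitely generated over $k$, with smooth projective models $X_1$ and $X_2$.

Suppose that $x$ is not algebraic over $F_2$. The $F_2$-derivations of $F$ are spanned over $F$ by the extensions of $k$-derivations of $F_1$. So one of these extensions, say $\partial$, moves $x$.

By Lemma \ref{lem_vector}, each $\eta_j$ is a regular $1$-form on $X_1\times X_2$. By the K\"unneth formula, $\eta_j=\alpha_j+\beta_j$ with $\alpha_j\in H^0(X_1,\Omega^1)$ and $\beta_j\in H^0(X_2,\Omega^1)$. Thus $\eta_j(\partial)=\alpha_j(\partial)\in F_1$. So $v(x,\partial)$ is a vector in $\Sigma(F_1)$ whose support contains $x$. By Lemma \ref{lem_secant}(2), $x$ is algebraic over $F_1$.
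\end{proof}

We now return to the exclusion system $\cS$. By condition (b), all of the above applies to each triple $(C_i,U_i,n_i)$.

\begin{corollary}\label{cor_amalg}
If $F_1,F_2\models T_\cS$ are regular extensions of $k$, then $\Frac(F_1\otimes_kF_2)\models T_\cS$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop_indec}, a point forbidden over this field would be forbidden over $F_1$ or over $F_2$.
\end{proof}

\begin{corollary}\label{cor_noforms}
Let $K\models T_\cS$, and let $X$ be a smooth, projective, geometrically integral variety over $K$ with $H^0(X,\Omega^1)=0$. Then $K(X)\models T_\cS$.
\end{corollary}

\begin{proof}
A point $x$ forbidden over $K(X)$ is not algebraic over $K$, since it would then be forbidden over $K$. If $\partial$ moves $x$, Lemma \ref{lem_vector} gives both $v(x,\partial)=0$ and $v(x,\partial)\in\Sigma_i$. This contradicts Lemma \ref{lem_secant}(1).
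\end{proof}

\begin{proposition}\label{prop_weil}
Let $K\models T_\cS$ satisfy $(\mathrm{II}_\cS)$. Let $L/K$ have degree $d$, and let $D$ be a curve over $L$. Suppose that $\gon(D)<\rho d$, or that $d>n_i$ for all $i$. Then $D(L)$ is infinite.
\end{proposition}

\begin{proof}
The Weil restriction $X=\Res_{L/K}D$ is geometrically integral of dimension $d$, and $X(K)=D(L)$. So it is enough to show that $K(X)\models T_\cS$. Suppose that $x\in U_i$ is forbidden over $K(X)$. As before, $x$ is not algebraic over $K$.

Over $\overline K$, the variety $X$ is the product of the conjugates $D^\sigma$, where $\sigma$ runs over the $d$ embeddings of $L$ in $\overline K$ over $K$. The fields $F_\sigma=\overline K(D^\sigma)$ are algebraically independent over $\overline K$, and $\Gal(\overline K(X)/K(X))$ permutes them transitively.

Let $m$ be the degree of $x$ over $\overline K(X)$, so that $m\le n_i$. By repeated use of Proposition \ref{prop_indec}, $x$ is algebraic of degree $m$ over some $F_\sigma$. Thus at least $m$ conjugates of $x$ over $K(X)$ are algebraic over $F_\sigma$. By transitivity, the same holds for every $F_\tau$. No conjugate is algebraic over two different $F_\tau$, since it would then be algebraic over $K$. Counting conjugates gives
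\[ dm\le n_i. \]
This is impossible if $d>n_i$, so we may assume that $\gon(D)<\rho d$.

The field $F_\sigma(x)$ has degree $m\gon(D)$ over a rational function field over $\overline K$. Lemma \ref{lem_gon} now gives
\[ \gon(C_i)\le m\gon(D)\le\frac{n_i}{d}\gon(D)<\rho\,n_i, \]
contradicting the definition of $\rho$.
\end{proof}

\begin{corollary}\label{cor_I}
For models of $T_\cS$, condition $(\mathrm{II}_\cS)$ implies $(\mathrm I_\cS)$.
\end{corollary}

\begin{proof}
Let $L/K$ have degree $d\ge2$. By condition (c), $\gon(C_{i_0})=\rho<\rho d$. Hence $C_{i_0}(L)$ is infinite, so $U_{i_0}(L)\ne\varnothing$, and $L$ is not a model of $T_\cS$.
\end{proof}

\section{Model companion via secant cones}\label{sec_companion}

In this section we show that $(\mathrm{II}_\cS)$ is a first-order condition, and we study the resulting theory.

\begin{theorem}\label{thm_companion}
The theory $T_\cS$ has a model companion $\SXF$. Its models are the models of $T_\cS$ that satisfy $(\mathrm{II}_\cS)$. If $\cS$ is effective, then $\SXF$ has a computably enumerable set of axioms.
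\end{theorem}

\begin{proof}
By Lemma \ref{lem_ec} and Corollary \ref{cor_I}, it is enough to axiomatize $(\mathrm{II}_\cS)$ relative to $T_\cS$. For each $\delta$, choose a finite set $I_\delta\subset I$ containing all $i$ with $r_i\le\delta$. Let $g_i$ be the genus of $C_i$.

Let $K\models T_\cS$, and let $f$ be standard of degree $\delta$ over $K$. We claim that $E_f$ fails to be a model of $T_\cS$ if and only if the following holds.
\begin{itemize}
\item[$(*)_f$] For some $i\in I_\delta$ there are $P_1,\dots,P_{g_i}\in K[t,y]$, of total degree at most $\delta$, whose images in $E_f$ form a vector in $\Sigma_i(E_f)$.
\end{itemize}
Indeed, $(*)_f$ produces a forbidden point by Lemma \ref{lem_secant}. Conversely, a point forbidden over $E_f$ is not algebraic over $K$, because $E_f/K$ is regular. Proposition \ref{prop_bounded} then gives $(*)_f$.

Membership of $(P_1,\dots,P_{g_i})$ in $\Sigma_i(E_f)$ is a Boolean combination of statements of the form ``$f$ divides $Q(P_1,\dots,P_{g_i})$'', for fixed polynomials $Q$ over $\ZZ$. Since $f$ is monic in $y$, such a statement says that a remainder vanishes. This is a quantifier-free condition on the coefficients of $f$ and of the $P_j$. Hence $(*)_f$ is an existential condition on the coefficients of $f$. Being standard of degree $\delta$ is a quantifier-free condition, by quantifier elimination over $\overline K$.

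For all $d,\delta,e\ge1$, consider the following sentence.
\begin{quote}
For every standard $f\in K[t_1,\dots,t_d,y]$ of degree $\delta$ and every non-zero $h\in K[t_1,\dots,t_d]$ of degree at most $e$, either $(*)_f$ holds, or there is $(a,b)\in K^d\times K$ with $f(a,b)=0$ and $h(a)\neq0$.
\end{quote}
The hypersurface $f=0$ is finite over affine $d$-space, so each of its proper closed subsets lies in the zero set of some non-zero $h(t)$. Density of rational points is a birational invariant. Thus these sentences together express $(\mathrm{II}_\cS)$.

If $\cS$ is effective, then the sets $I_\delta$ and the formulas for the $\Sigma_i$ can be computed. The same is then true of these sentences and of the axioms of $T_\cS$.
\end{proof}

In particular $\SXF$ is model complete. By Lemma \ref{lem_regular}, every model of $T_\cS$ has a regular extension that is a model of $\SXF$.

\begin{lemma}\label{lem_types}
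If $K_1,K_2\models\SXF$ are regular extensions of a common subfield $k$, then $K_1$ and $K_2$ are elementarily equivalent over $k$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor_amalg}, $\Frac(K_1\otimes_kK_2)$ embeds in a model of $\SXF$. By model completeness, this model is an elementary extension of both $K_1$ and $K_2$.
\end{proof}

\begin{corollary}\label{cor_decidable}
Let $\SXF_\QQ$ be $\SXF$ together with the axioms saying that no irreducible polynomial over $\QQ$ of degree at least two has a root. Then $\SXF_\QQ$ is consistent, complete and model complete. If $\cS$ is effective, it is decidable.
\end{corollary}

\begin{proof}
The models of $\SXF_\QQ$ are the models of $\SXF$ that are regular over $\QQ$. One exists because $\QQ\models T_\cS$, and any two are elementarily equivalent by Lemma \ref{lem_types}. A complete, computably enumerable theory is decidable.
\end{proof}

The remaining properties are proved by the methods of \cite{JY}. Recall that a theory is $\mathrm{NSOP}_4$ if the following holds for every formula $\varphi(x,y)$: if some infinite sequence satisfies $\varphi(a_i,a_j)$ for all $i<j$, then the relation $\varphi$ contains a directed $4$-cycle.

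\begin{proposition}\label{prop_properties}
Let $K\models\SXF$.
\begin{enumerate}
\item The model-theoretic algebraic closure of a subfield of $K$ is its relative algebraic closure. Hence $K$ is algebraically bounded and eliminates $\exists^\infty$.
\item $K$ is Hilbertian.
\item Every finite embedding problem over $K$ has a proper solution. If $K$ is countable, its absolute Galois group is free of countably infinite rank.
\item The theory of $K$ is $\mathrm{NSOP}_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $k$ be algebraically closed in $K$, and let $a\in K\setminus k$. By Corollary \ref{cor_amalg}, the free compositum over $k$ of any finite number of copies of $K$ embeds in a model of $\SXF$. The copies of $a$ are distinct, and by model completeness they all realize $\tp(a/k)$. So this type is not algebraic. The same holds in every model, that is, $K$ is very slim in the sense of \cite{JK}. Very slim fields are algebraically bounded and eliminate $\exists^\infty$ \cite{JYnote}.

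(2) By Corollary \ref{cor_noforms}, $K(t)\models T_\cS$. Choose a regular extension $K'\models\SXF$ of $K(t)$, so that $K\preceq K'$. Any finite list of polynomials $p(t,Y)\in K[t,Y]$ that are irreducible over $K(t)$ remains irreducible over $K'$. Since $t\notin K$, elementarity gives infinitely many $a\in K$ for which all the $p(a,Y)$ are irreducible over $K$.

(3) Let $\alpha\colon G\to\Gal(L/K)$ be a surjection of finite groups, and let $W$ be a faithful representation of $G$ over $\QQ$. Let $G$ act on $L(W)$, using $\alpha$ on $L$, and put $F=L(W)^G$. Then $F/K$ is regular, and $L(W)/F$ solves the embedding problem over $F$.

A smooth projective model of $F/K$ is geometrically unirational, so it has no non-zero regular $1$-forms. By Corollary \ref{cor_noforms}, $F\models T_\cS$, so $F$ has a regular extension $K'\models\SXF$. The problem is then solved over $K'$, and hence over $K\preceq K'$. The last assertion follows from Iwasawa's criterion \cite[Section 24.8]{FJ}.

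(4) Work in a saturated elementary extension $\MM$ of $K$, and write $\Gal(F)$ for the absolute Galois group of $F$. Suppose that $\varphi$ has an infinite chain. Extracting an indiscernible sequence in a Skolem expansion, we find $M\preceq\MM$ and tuples $a\equiv_Mb$ such that $\varphi(a,b)$ holds and $\tp(a/Mb)$ is finitely satisfiable in $M$. Let $A$, $B$ and $D$ be the relative algebraic closures in $\MM$ of $M(a)$, $M(b)$ and $M(a,b)$. Then $\tp(A/B)$ is finitely satisfiable in $M$. In particular $A$ and $B$ are algebraically independent over $M$.

We claim that $\Gal(D)\to\Gal(A)\times_{\Gal(M)}\Gal(B)$ is onto. Let $A'/A$ and $B'/B$ be finite Galois extensions. The extension $A'\MM\cap B'\MM$ of $\MM$ is generated by a root of a polynomial over $A$, and also by a root of a polynomial over $B$. By finite satisfiability it equals $M'\MM$ for a finite Galois extension $M'/M$. By regularity, $M'\subset A'\cap B'$. So $\Gal(\MM)$ maps onto $\Gal(A'/A)\times_{\Gal(M'/M)}\Gal(B'/B)$, and the claim follows.

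Let $D\to D'$ be an isomorphism onto a new field containing $B$ that extends an elementary $M$-isomorphism $A\to B$ sending $a$ to $b$. Let $c$ and $B^+$ be the images of $b$ and $B$. Put $F=\Frac(D\otimes_BD')$, and choose a regular extension $K'\models\SXF$ of $F$. By Lemma \ref{lem_types}, both $\varphi(a,b)$ and $\varphi(b,c)$ hold in $K'$.

The group $\Gal(F)$ maps onto $\Gal(D)\times_{\Gal(B)}\Gal(D')$. By the claim, it therefore maps onto $\Gal(A)\times_{\Gal(M)}\Gal(B^+)$. The fields $A,B,B^+$ are algebraically independent over $M$, so by \cite[Remark 1.9]{CH},
\[ \bigl(\overline{AB}\cdot\overline{BB^+}\bigr)\cap\overline{AB^+}=\overline A\cdot\overline{B^+}. \]
Together these facts show that $AB^+$ is algebraically closed in $F$, and hence in $K'$. By Lemma \ref{lem_types}, the automorphism of $AB^+$ that exchanges the two factors, sending $(a,c)$ to $(c,a)$, is elementary. So there is $b'$ with $\varphi(c,b')$ and $\varphi(b',a)$, and $a,b,c,b'$ is a $4$-cycle.
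\end{proof}

\section{Fields avoiding modular curves}\label{sec_modular}

In this section we exhibit an infinite effective exclusion system and deduce the Main Theorem.

For a prime power $q\ge5$, let $Y_1(q)$ be the fine moduli space over $\QQ$ of elliptic curves with a point of exact order $q$. Its compactification $X_1(q)$ is a curve over $\QQ$ with a rational cusp \cite{DI}. We need two known results. The first is an effective form of Merel's theorem.

\begin{theorem}[Parent \cite{Par}]\label{thm_parent}
If an elliptic curve over a number field of degree $n$ has a rational point of prime power order $q$, then $q\le129\,(5^n-1)(3n)^6$.
\end{theorem}

\begin{theorem}[Abramovich \cite{Abr}]\label{thm_abr}
The modular curve attached to a congruence subgroup of index $N$ in $\mathrm{PSL}_2(\ZZ)$ has gonality at least $7N/800$.
\end{theorem}

\begin{lemma}\label{lem_modular}
Let $q$ range over the prime powers $q\ge10^6$, and let $n_q$ be the largest integer with $10^{6n_q}\le q$. Then $\cS=(X_1(q),Y_1(q),n_q)_q$ is an effective exclusion system.
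\end{lemma}

\begin{proof}
The bound in Theorem \ref{thm_parent} is less than $10^{6n}$ for every $n\ge1$. This gives (a).

If $q$ is a power of $p$, the image of $\Gamma_1(q)$ in $\mathrm{PSL}_2(\ZZ)$ has index $\frac12q^2(1-p^{-2})$. This lies between $3q^2/8$ and $q^2/2$. Using Theorem \ref{thm_abr} for the lower bound and the $j$-map for the upper bound, we get
\[ q^2/400\le\gon(X_1(q))\le q^2/2. \]
Since $q\ge400\,n_q$, it follows that $r_q\ge q$. This gives (b), and shows that $r_q\le\delta$ forces $q\le\delta$.

For $q=2^{20}$ we have $n_q=1$ and $r_q\le2^{39}<10^{12}$. If $n_q\ge2$, then $r_q\ge q\ge10^{12}$. So the minimum of the $r_q$ is attained at an index with $n_q=1$, which is (c).

Finally, the function field of $X_1(q)$ and the function $j$ can be computed from the Tate normal form. A basis of the regular differentials can then be computed as well \cite{Hess}. This gives the canonical model, in which $Y_1(q)$ is the complement of the poles of $j$.
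\end{proof}

\begin{theorem}\label{thm_main}
Let $\cS$ be the system of Lemma \ref{lem_modular}. Every model $K$ of $\SXF_\QQ$ has properties (1)--(4) of the Main Theorem.
\end{theorem}

\begin{proof}
Property (1) is Corollary \ref{cor_decidable}, which also shows that a model exists.

Let $L/K$ have degree $n$, and let $q\ge10^{6n}$ be a prime power. Then $n\le n_q$, so a point of $Y_1(q)(L)$ would be forbidden over $K$. Hence $Y_1(q)(L)=\varnothing$, which is (2).

For such a $q$, the set $X_1(q)(L)$ consists of cusps and contains the rational cusp. It is therefore finite and non-empty, so $L$ is not large. This is (3).

The first part of (4) follows from Proposition \ref{prop_weil}, since $\rho>2$. For the second, let $M/K$ be an infinite algebraic extension, and let $D$ be a curve over $M$. Then $D$ is defined over a finite extension $L\subset M$ of $K$, and after enlarging $L$ we have $[L:K]\ge\gon(D)$. So $D(M)$ is infinite. A field over which every curve has infinitely many points is PAC \cite[Section 11.2]{FJ}.
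\end{proof}

\begin{corollary}\label{cor_weak}
The field $K$ of Theorem \ref{thm_main} is weakly large and not virtually large.
\end{corollary}

\begin{proof}
Since $K$ is regular over $\QQ$, it has finite extensions of arbitrarily large degree. So it is weakly large by (4). It is not virtually large by (3).
\end{proof}

\section{Remarks and Questions}\label{sec_remarks}

We first note that largeness can be made to appear at any prescribed degree. The case $N=1$ of the next statement is due to Johnson and Ye \cite{JY}.

\begin{proposition}
For every $N\ge1$ there is a decidable, model-complete field $K$ whose extensions of degree at most $N$ are not large, and whose finite extensions of degree greater than $N$ are PAC.
\end{proposition}

\begin{proof}
Keep only the indices $q$ with $n_q\le N$ in Lemma \ref{lem_modular}. The result is again an effective exclusion system $\cS$, and the value $n_q=N$ occurs. Take $K\models\SXF_\QQ$. Extensions of degree at most $N$ are not large, as in the proof of Theorem \ref{thm_main}. The other finite extensions are PAC by the second case of Proposition \ref{prop_weil}.
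\end{proof}

\begin{remark}
The proof of Theorem \ref{thm_main}(3) shows that no finite extension of $K$ even contains a large subfield. Nevertheless, the regular inverse Galois problem has a positive solution over $K$. Indeed, Ye \cite[Proposition 4.1]{Ye} shows that every finite group is realized regularly over $\QQ(X)$, for some smooth, projective, geometrically integral $X$ with $H^0(X,\Omega^1)=0$. By Corollary \ref{cor_noforms}, $K$ is existentially closed in $K(X)$, so the realization descends to $K$ by \cite[Proposition 2.2]{Ye}.
\end{remark}

We end with some problems that our method does not decide.

\begin{question}
\begin{enumerate}
\item Is there an infinite decidable or model-complete field that is not weakly large? Proposition \ref{prop_weil} shows that exclusion systems cannot produce one. One would have to control a single curve over extensions of degree far above its gonality.
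\item Can the field in the Main Theorem be taken to be algebraic over $\QQ$?
\item For the system of Lemma \ref{lem_modular}, does $\SXF_\QQ$ have $\mathrm{SOP}_3$?
\end{enumerate}
\end{question}

\end{document}
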